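\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{A Short Proof of the Quenched Functional Central Limit Theorem for Planar Random Walks in Random Sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk $S$ in $\Z^2$ and an independent field $\xi$ of centered i.i.d.\ variables give rise to the random walk in random scenery $Z_n=\sum_{k=1}^n\xi(S_k)$. When $\xi(0)$ has finite variance, Bolthausen showed that this process, scaled by $\sqrt{n\log n}$, converges to Brownian motion under the joint law of $S$ and $\xi$. Guillotin-Plantard, Poisat and dos Santos deduced the same convergence for almost every fixed scenery, under an additional logarithmic moment condition. We give a short proof of their theorem, in which one fourth moment computation replaces both the truncation of the scenery and the exponential martingale inequality. The proof needs only finite variance.
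\end{abstract}

\section{Introduction}

Attach i.i.d.\ real random variables $\xi(x)$ to the sites of $\Z^d$, and let an independent random walk $S$ collect the amount $\xi(x)$ at each of its visits to $x$. Its total after $n$ steps, denoted by $Z_n$, is the \emph{random walk in random scenery} (RWRS). The model goes back to Kesten and Spitzer \cite{KS79} and Borodin \cite{Bor79}. It is a source of self-similar processes, and it is closely related to the clock process of trap models \cite{BAC07}.

The earliest limit theorems are \emph{annealed}: they concern the joint law of walk and scenery. For a centered planar walk and a centered scenery, both with finite variance, Bolthausen \cite{Bo89} obtained a Brownian limit on the scale $\sqrt{n\log n}$. Versions in which the path of the walk is fixed can be found in \cite{DU10,CC21}.

Here we study the \emph{quenched} problem, in which the scenery is fixed. An annealed limit need not survive this conditioning, and for the simple random walk in dimension one it does not \cite{GHS13}. Guillotin-Plantard and Poisat \cite{GP13} proved a quenched invariance principle for a class of transient walks, as well as a planar central limit theorem along sparse subsequences. The planar functional theorem along the full sequence is due to Guillotin-Plantard, Poisat and dos Santos \cite{GPS14}, who assume that
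\begin{equation}\label{eq:logmoment}
\EE\left[\xi(0)^2(\log^+|\xi(0)|)^\chi\right]<\infty\quad\text{for some }\chi>0.
\end{equation}
Starting from Bolthausen's theorem, they truncate the scenery, control the truncation error through an estimate on the range of the walk, recenter, and apply Bernstein's inequality to a martingale.

We start from the same annealed theorem and use the same martingale decomposition, but need none of these four steps. The reason is that the martingale comes from a bounded test function, so that its increments are bounded from the outset. This is enough to make a fourth moment estimate work, even without \eqref{eq:logmoment}.

\section{Notation, assumptions and results}
\label{sec:not}

The letter $C$ stands for a finite constant that depends only on the law of the walk and may differ between occurrences. We write $\DD:=\{2,4,8,\ldots\}$ for the set of dyadic times.

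Let $S=(S_n)_{n\ge0}$ have i.i.d.\ increments in $\Z^2$, with $S_0=0$, and let $\xi=(\xi(x))_{x\in\Z^2}$ be an i.i.d.\ real field, independent of $S$. The local times and the RWRS are
\begin{equation}\label{eq:defZ}
N_n(x):=\sum_{k=1}^n\mathbf{1}_{\{S_k=x\}},\qquad
Z_n:=\sum_{k=1}^n\xi(S_k)=\sum_{x\in\Z^2}\xi(x)N_n(x).
\end{equation}
The symbols $\PP,\EE$ refer to the joint law of $(S,\xi)$, and $P,E$ to the law of $S$ alone. Thus the quenched law $\PP(\cdot\,|\,\xi)$ is obtained by applying $P$ with $\xi$ held fixed. Our assumptions are the following.

\paragraph{(A1)} The step $S_1$ has mean zero and a finite, invertible covariance matrix $\Sigma$, and its support generates the group $\Z^2$.

\paragraph{(A2)} $\EE[\xi(0)]=0$ and $\EE[\xi(0)^2]=1$.

\medskip
Throughout, $B$ is a Brownian motion with variance $\sigma^2:=(\pi\sqrt{\det\Sigma})^{-1}$, and
\begin{equation}
W^{(n)}_t:=\frac{Z_{\lfloor nt\rfloor}}{\sqrt{n\log n}},\qquad t\ge0,\ n\ge2.
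\end{equation}

\begin{theo}\label{theo:main}
Assume (A1) and (A2). For $\PP$-a.e.\ $\xi$, the law of $W^{(n)}$ under $\PP(\cdot\,|\,\xi)$ converges weakly to the law of $B$ in the Skorohod space $D[0,\infty)$ as $n\to\infty$.
\end{theo}

This is Theorem 2.1 of \cite{GPS14} with hypothesis \eqref{eq:logmoment} removed.

\medskip
\noindent\textbf{Remark:}
Our passage from the annealed to the quenched law uses the walk only through the bound $\sup_xP(S_k=x)\le C/k$. It therefore also applies to the variant mentioned in \cite{GPS14}, where $S$ is an aperiodic walk in $\Z$ and $S_n/n$ converges in law to a variable with characteristic function $e^{-a|t|}$, $a>0$. We check the bound for this case at the end of Section~\ref{sec:RW}. For the corresponding annealed theorem, in which $\sigma^2=2(\pi a)^{-1}$, see \cite[Section 3]{GPS14} and \cite[Theorem 2.3]{DU10}.

\section{Outline of the proof of Theorem~\ref{theo:main}}
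\label{sec:outline}

The only result on RWRS that we quote is the annealed theorem, in the form in which it is also used in \cite{GPS14}.

\begin{theo}[Bolthausen \cite{Bo89}]\label{theo:annealed}
Assume (A1) and (A2). The law of $W^{(n)}$ under $\PP$ converges weakly to the law of $B$ in $D[0,1]$.
\end{theo}

Like \cite{GPS14}, we follow the strategy of Bolthausen and Sznitman \cite[Section 4]{BS02} and compare quenched and annealed expectations of Lipschitz functionals. Let $\rho$ be the usual Skorohod distance on $D[0,1]$. It makes $D[0,1]$ separable, and it is bounded above by the uniform distance.

\begin{pr}\label{pr:conc}
Let $F\colon D[0,1]\to[0,1]$ be Lipschitz with respect to $\rho$, and put $f_n(\xi):=E[F(W^{(n)})]$. Then
\begin{equation}\label{eq:conc}
\sum_{n\in\DD}\EE\left[(f_n-\EE f_n)^4\right]<\infty.
\end{equation}
In particular, $f_n-\EE f_n\to0$ almost surely along $\DD$.
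\end{pr}

The natural bound on the variance of $f_n$ is $C/\log n$, which just fails to be summable over $\DD$. In the fourth moment this bound gets squared. There is also a diagonal term, which one might expect to involve $\EE[\xi(0)^4]$. Because $F$ is bounded, however, its sum over $\DD$ is controlled by $\EE[\xi(0)^2]$.

Section~\ref{sec:RW} contains the estimates on the walk. We prove Proposition~\ref{pr:conc} in Section~\ref{subsec:fourth}, and in Section~\ref{subsec:concl} we deduce Theorem~\ref{theo:main} by Brownian scaling.

\section{Two-dimensional random walks}
\label{sec:RW}

The influence of the site $x$ on $f_n$ will be measured by
\begin{equation}
a_n(x):=\frac{E[N_n(x)]}{\sqrt{n\log n}}.
\end{equation}
The following bounds are standard (compare \cite[Lemma 4.1]{GPS14}), and we include their proof.

\begin{lem}\label{lem:weights}
For all $n\ge2$,
\[
(i)\ \ \sum_xa_n(x)\le C\sqrt n,\qquad
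(ii)\ \ \sum_xa_n(x)^2\le\frac{C}{\log n},\qquad
(iii)\ \ \sum_xa_n(x)^4\le\frac Cn.
\]
\end{lem}

\begin{proof}
Item (i) holds because $\sum_xN_n(x)=n$. For the others we first bound $p_k(x):=P(S_k=x)$ by Esseen's smoothing argument \cite{Es68}. Let $\varphi$ be the characteristic function of $S_1$. By (A1) and Taylor's formula, there are $c,\delta>0$ such that $|\varphi(\theta)|\le e^{-c|\theta|^2}$ on $[-\delta,\delta]^2$. The probability density $h(\theta):=\prod_{j=1}^2\delta^{-1}(1-|\theta_j|/\delta)_+$ is supported in this square, and its characteristic function $\widehat h$ is non-negative, with $\widehat h(0)=1$. Hence
\begin{equation}\label{eq:heat}
p_k(x)\le E\big[\widehat h(S_k-x)\big]\le\int h(\theta)|\varphi(\theta)|^k\,d\theta
\le\delta^{-2}\int_{\R^2}e^{-ck|\theta|^2}d\theta=\frac Ck.
\end{equation}
It follows that
\[
\sum_xE[N_n(x)]^2\le2\sum_{l=1}^n\sum_{k=1}^l\sum_xp_k(x)p_l(x)\le2\sum_{l=1}^n l\,\sup_xp_l(x)\le Cn,
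\]
which is (ii). Also, \eqref{eq:heat} gives $E[N_n(x)]\le C\log n$, so $\sup_xa_n(x)^2\le C(\log n)/n$. Multiplying this by (ii) gives (iii).
\end{proof}

In the one-dimensional case of the Remark, $\varphi(t/n)^n\to e^{-a|t|}$ uniformly for $1\le|t|\le2$. Thus $|\varphi(\theta)|\le e^{-c|\theta|}$ near $0$, and the argument for \eqref{eq:heat} gives $p_k(x)\le\delta^{-1}\int_\R e^{-ck|\theta|}d\theta=C/k$.

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

\subsection{The fourth moment}
\label{subsec:fourth}

The martingale and the resampling used below are those of \cite[Section 5.2]{GPS14}, applied to the original scenery. Inequality \eqref{eq:fourth}, which we derive directly, is an elementary case of the Burkholder--Rosenthal inequality \cite{Bu73}; see \cite{Pi11} for such bounds for separately Lipschitz functions. The summation \eqref{eq:geom} is modelled on the classical proof of Kolmogorov's strong law.

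\begin{proof}[Proof of Proposition~\ref{pr:conc}]
Dividing $F$ by a constant, we may assume that it is $1$-Lipschitz. By \eqref{eq:defZ}, changing the scenery by an amount $u$ at a single site $x$ moves $W^{(n)}$ by at most $|u|N_n(x)/\sqrt{n\log n}$, uniformly on $[0,1]$. Averaging over the walk, we get
\begin{equation}\label{eq:lip}
|f_n(\xi)-f_n(\tilde\xi)|\le a_n(x)\,|\xi(x)-\tilde\xi(x)|\qquad\text{if $\xi$ and $\tilde\xi$ agree outside }\{x\}.
\end{equation}

Fix $n\ge2$ and list the sites of $\Z^2$ as $x_1,x_2,\ldots$ Put
\[
\mathcal G_k:=\sigma(\xi(x_1),\ldots,\xi(x_k)),\qquad M_k:=\EE[f_n\,|\,\mathcal G_k]-\EE f_n,\qquad\Delta_k:=M_k-M_{k-1}.
\]
The bounded martingale $M$ starts at $M_0=0$ and converges a.s.\ to $f_n-\EE f_n$. If $\xi^{(k)}$ is obtained from $\xi$ by replacing $\xi(x_k)$ with an independent copy, then $\Delta_k=\EE[f_n(\xi)-f_n(\xi^{(k)})\,|\,\mathcal G_k]$. Using \eqref{eq:lip}, $\EE|\xi(0)|\le1$ and $0\le f_n\le1$, we obtain
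\begin{equation}\label{eq:key}
|\Delta_k|\le Y_k:=\min\big\{1,\ a_n(x_k)(1+|\xi(x_k)|)\big\}.
\end{equation}
Note that $Y_k$ is independent of $M_{k-1}$. Put $\eta:=1+|\xi(0)|$, so that $\EE[\eta^2]\le4$. By orthogonality of the increments and Lemma~\ref{lem:weights}(ii), for every $k$,
\begin{equation}\label{eq:second}
\EE[M_k^2]\le v_n:=\sum_{j\ge1}\EE[Y_j^2]\le\EE[\eta^2]\sum_xa_n(x)^2\le\frac C{\log n}.
\end{equation}

For real $u,w$ we have $(u+w)^4\le u^4+4u^3w+8u^2w^2+3w^4$, since the two sides differ by $2w^2(u-w)^2$. Take $u=M_{k-1}$ and $w=\Delta_k$. The term $4u^3w$ has mean zero, so \eqref{eq:key}, independence and \eqref{eq:second} give
\[
\EE[M_k^4]-\EE[M_{k-1}^4]\le8v_n\,\EE[Y_k^2]+3\,\EE[Y_k^4].
\]
Sum over $k$, using bounded convergence on the left, and on the right the fact that each $1+|\xi(x_k)|$ has the law of $\eta$. This yields
\begin{equation}\label{eq:fourth}
\EE\left[(f_n-\EE f_n)^4\right]\le8v_n^2+3\,\EE\Big[\sum_x\min\{1,a_n(x)\eta\}^4\Big].
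\end{equation}

By \eqref{eq:second}, $\sum_{n\in\DD}v_n^2\le C\sum_{j\ge1}j^{-2}<\infty$. For the last term, observe that $\min\{1,u\}^4$ is at most $u$ and also at most $u^4$, for $u\ge0$. We use the first bound and Lemma~\ref{lem:weights}(i) when $n\le\eta^2$, and the second bound and Lemma~\ref{lem:weights}(iii) when $n>\eta^2$:
\begin{equation}\label{eq:geom}
\sum_{n\in\DD}\sum_x\min\{1,a_n(x)\eta\}^4
\le C\eta\sum_{\substack{n\in\DD\\ n\le\eta^2}}\sqrt n+C\eta^4\sum_{\substack{n\in\DD\\ n>\eta^2}}\frac1n
\le C\eta^2,
\end{equation}
both sums being geometric. As $\EE[\eta^2]\le4$, this proves \eqref{eq:conc}.
\end{proof}

\subsection{From dyadic times to the full sequence}
\label{subsec:concl}

This step plays the role of \cite[Lemma 4.1]{BS02}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\mathcal U$ be the family of finite unions of sets from a countable base of $D[0,1]$. For $U\in\mathcal U$ and integers $j\ge1$, put $F_{U,j}(w):=\min\{1,j\rho(w,U^c)\}$. These are countably many Lipschitz functions. By Proposition~\ref{pr:conc} and Theorem~\ref{theo:annealed}, almost every $\xi$ therefore satisfies
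\[
\lim_{m\to\infty,\ m\in\DD}E\big[F_{U,j}(W^{(m)})\big]=\int F_{U,j}\,d\mu\qquad\text{for all }U,j,
\]
where $\mu$ is the law of $B$ on $D[0,1]$. Fix such a $\xi$. If $O$ is open and $U\subset O$, then $F_{U,j}\le\mathbf 1_O$. Letting $j\to\infty$ and then $U\uparrow O$, we find $\liminf_{m\in\DD}P(W^{(m)}\in O)\ge\mu(O)$. By the portmanteau theorem, the quenched law of $W^{(m)}$ converges to $\mu$ along $\DD$.

Skorohod's representation theorem now provides processes $V^{(m)}$, $m\in\DD$, with these quenched laws, and a copy of $B$, such that $V^{(m)}\to B$ a.s.\ in $D[0,1]$. The convergence is uniform because $B$ is continuous.

Fix $T>0$. For large $n$, let $m=m(n)$ be the element of $\DD$ in $[nT,2nT)$, and put
\[
r_n:=\frac nm\in\Big(\frac1{2T},\frac1T\Big],\qquad c_n:=\sqrt{\frac{\log m}{\log n}}\longrightarrow1.
\]
By definition, $W^{(n)}_t=c_nr_n^{-1/2}W^{(m)}_{r_nt}$. Hence, on $[0,T]$, the process $t\mapsto c_nr_n^{-1/2}V^{(m)}_{r_nt}$ has the quenched law of $W^{(n)}$. By Brownian scaling, $t\mapsto r_n^{-1/2}B_{r_nt}$ is a Brownian motion on $[0,T]$ with variance $\sigma^2$, for every $n$. Finally,
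\[
\sup_{t\le T}\left|c_nr_n^{-1/2}V^{(m)}_{r_nt}-r_n^{-1/2}B_{r_nt}\right|
\le\sqrt{2T}\,\sup_{s\le1}\left|c_nV^{(m)}_s-B_s\right|\longrightarrow0\quad\text{a.s.}
\]
So the quenched law of $W^{(n)}$ converges to that of $B$ in $D[0,T]$ along the full sequence. Since $T$ is arbitrary, the convergence holds in $D[0,\infty)$ \cite[Theorem 16.7]{Bi99}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BAC07}
G.~Ben Arous and J.~\v{C}ern\'y.
Scaling limit for trap models on $\Z^d$.
\emph{Ann. Probab.} 35 (2007), 2356--2384.

\bibitem{Bi99}
P.~Billingsley.
\emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{Bo89}
E.~Bolthausen.
A central limit theorem for two-dimensional random walks in random sceneries.
\emph{Ann. Probab.} 17 (1989), 108--115.

\bibitem{BS02}
E.~Bolthausen and A.-S.~Sznitman.
On the static and dynamic points of view for certain random walks in random environment.
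\emph{Methods Appl. Anal.} 9 (2002), 345--375.

\bibitem{Bor79}
A.~N.~Borodin.
A limit theorem for sums of independent random variables defined on a recurrent random walk.
\emph{Dokl. Akad. Nauk SSSR} 246 (1979), 786--787.

\bibitem{Bu73}
D.~L.~Burkholder.
Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{CC21}
G.~Cohen and J.-P.~Conze.
On the quenched functional CLT in random sceneries.
arXiv:2104.12397.

\bibitem{DU10}
G.~Deligiannidis and S.~Utev.
An asymptotic variance of the self-intersections of random walks.
arXiv:1004.4845.

\bibitem{Es68}
C.~G.~Esseen.
On the concentration function of a sum of independent random variables.
\emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.

\bibitem{GHS13}
N.~Guillotin-Plantard, Y.~Hu and B.~Schapira.
The quenched limiting distributions of a one-dimensional random walk in random scenery.
arXiv:1307.2277.

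\bibitem{GP13}
N.~Guillotin-Plantard and J.~Poisat.
Quenched central limit theorems for random walks in random scenery.
\emph{Stochastic Process. Appl.} 123 (2013), 1348--1367. arXiv:1210.6135.

\bibitem{GPS14}
N.~Guillotin-Plantard, J.~Poisat and R.~Soares dos Santos.
A quenched functional central limit theorem for planar random walks in random sceneries.
\emph{Electron. Commun. Probab.} 19 (2014), no.~3, 1--9. arXiv:1306.3635.

\bibitem{KS79}
H.~Kesten and F.~Spitzer.
A limit theorem related to a new class of self-similar processes.
\emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 5--25.

\bibitem{Pi11}
I.~Pinelis.
Optimal re-centering bounds, with applications to Rosenthal-type concentration of measure inequalities.
arXiv:1111.2622.

\end{thebibliography}

\end{document}
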